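# A short proof of the structure theorem for tridiagonal pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nomura and Terwilliger proved that the corner algebra $e_0^*Te_0^*$ attached to a tridiagonal pair is commutative and is generated by $e_0^*De_0^*$. They deduced that tridiagonal pairs over an algebraically closed field are sharp, and that a sharp pair is determined by its parameter array and carries an invariant symmetric form. We prove the theorem on the corner algebra in about a page, from one elementary lemma on Newton interpolation polynomials. We then derive all its consequences directly.

## 1. Introduction

### Definitions

Let $\mathbb K$ be a field and $V$ a nonzero finite-dimensional $\mathbb K$-vector space. A *tridiagonal pair* on $V$ is a pair $A,A^*$ of diagonalizable linear maps such that:

- no subspace other than $0$ and $V$ is invariant under both $A$ and $A^*$;
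- the eigenspaces $V_0,\dots,V_d$ of $A$ and $V_0^*,\dots,V_\delta^*$ of $A^*$ can be ordered so that
$$A^*V_i\subseteq V_{i-1}+V_i+V_{i+1},\qquad AV_i^*\subseteq V_{i-1}^*+V_i^*+V_{i+1}^*,$$
where spaces with an index out of range are zero.

It is standard that $d=\delta$ and $\dim V_i=\dim V_i^*$ [1, Lemma 4.5, Corollary 5.7]. We use these facts only to set up notation. The pair is *sharp* if $\dim V_0^*=1$.

A *tridiagonal system* is a tridiagonal pair together with orderings as above. An isomorphism of systems is a linear bijection that intertwines the two pairs and respects the orderings. Let $\theta_i$ and $\theta_i^*$ be the eigenvalues on $V_i$ and $V_i^*$, and put $\tau_i(\lambda)=(\lambda-\theta_0)\cdots(\lambda-\theta_{i-1})$. Since $\tau_i(A)V_0^*\subseteq V_0^*+\dots+V_i^*$, the map
$$(A^*-\theta_1^*)\cdots(A^*-\theta_i^*)\,\tau_i(A)\tag{1}$$
preserves $V_0^*$. For a sharp system it acts there as a scalar $\zeta_i$. The *parameter array* of the system is $(\theta_i,\theta_i^*,\zeta_i)_{i=0}^d$.

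Now let $\theta_0,\dots,\theta_d$ be any distinct scalars, and likewise $\theta_0^*,\dots,\theta_d^*$. Following [2, Definition 2.4], let $T$ be the unital $\mathbb K$-algebra with generators $e_i,e_i^*$ $(0\le i\le d)$ and the relations below, in which $a=\sum_i\theta_ie_i$ and $a^*=\sum_i\theta_i^*e_i^*$:
$$e_ie_j=\delta_{ij}e_i,\qquad e_i^*e_j^*=\delta_{ij}e_i^*,\qquad \sum_ie_i=\sum_ie_i^*=1,$$
$$e_i^*a^ne_j^*=0=e_i(a^*)^ne_j\qquad(0\le n<|i-j|).\tag{2}$$
Let $D$ be the span of the $e_i$ and $D^*$ the span of the $e_i^*$. For every polynomial $f$ we have $f(a)=\sum_if(\theta_i)e_i$. Hence $D=\mathbb K[a]$, and likewise $D^*=\mathbb K[a^*]$. A product of subspaces of $T$ means the span of the products of their elements.

### The theorems

**Theorem 1** ([2, Theorem 2.6]). *The algebra $C=e_0^*Te_0^*$ is commutative and is generated by $e_0^*De_0^*$.*

**Theorem 2** ([2, Theorems 1.3–1.6]).

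(a) *A tridiagonal pair over an algebraically closed field is sharp. In fact $V_0,V_d,V_0^*,V_d^*$ all have dimension $1$.*

(b) *Two sharp tridiagonal systems over $\mathbb K$ are isomorphic if and only if they have the same parameter array.*

(c) *For a sharp tridiagonal pair there is a nonzero bilinear form on $V$ with $\langle Au,w\rangle=\langle u,Aw\rangle$ and $\langle A^*u,w\rangle=\langle u,A^*w\rangle$ for all $u,w\in V$. It is unique up to a nonzero scalar, and it is symmetric and nondegenerate.*

(d) *For a sharp tridiagonal pair there is a unique anti-automorphism of the $\mathbb K$-algebra $\operatorname{End}(V)$ that fixes $A$ and $A^*$. Its square is the identity.*

### Previous proofs

Both theorems are due to Nomura and Terwilliger [2]. Their proof has three substantial components.

1. Commutativity uses [3, Theorem 8.3]. That result rests on a decomposition of a space of relations in $D\otimes D^*\otimes D$, with explicit bases for the pieces.
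2. Generation uses [2, Proposition 4.4], a second analysis of this tensor product. It consists of two nested inductions, the inner one on two simultaneous assertions, and two three-way case distinctions.
3. Parts (c) and (d) are deduced from (b) through [4, Theorems 11.4, 11.5].

Ito and Terwilliger [6] have a different approach over $\mathbb C$, through the augmented tridiagonal algebra. It requires that the parameter $q$ describing the eigenvalues is not a root of unity. Later work, such as the classification of sharp pairs [7] and the recent paper [8], quotes the general results from [2]. I know of no simpler proof of them in the literature.

### What is new

The new contribution is the proof. Lemma 3 below and two inductions of a few lines each (Steps 1 and 2) replace components 1 and 2. They need no tensor products, spaces of relations or dimension counts. An explicit formula for the form replaces component 3. No result from [2]–[8] is assumed.

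Several ideas come from earlier work.

- The dichotomy in Lemma 3 is a shifted version of the one that proves the orthogonality relation [4, Lemma 7.1]. The spaces $e_r^*DD^*e_j$ are also studied in [5], where "zigzag" spanning sets are found by a detailed case analysis.
- The use of word reversal to obtain commutativity is from [3].
- The statement proved in Step 2 is [2, Corollary 4.5]. The short Step 3 and the deductions of (a) and (b) follow [2].
- The form in (c) is the usual contravariant (Shapovalov) form of a cyclic module.

## 2. Proof of Theorem 1

Reversing words in the generators preserves the defining relations of $T$. So $T$ has an involutive anti-automorphism $\dagger$ that fixes $D$ and $D^*$ pointwise.

For any integer $k$, put
$$D_{<k}=\operatorname{span}\{e_i:i<k\},\qquad D^*_{<k}=\operatorname{span}\{e_i^*:i<k\}.$$
Thus $D_{<k}=0$ for $k\le0$, and $D_{<k}=D$ for $k>d$.

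**Lemma 3.** *Let $0\le r,j\le d$, and let $k,\ell$ be integers with $k+\ell>r+j$. Then*
$$e_r^*DD^*e_j=e_r^*D_{<k}D^*e_j+e_r^*DD^*_{<\ell}\,e_j .$$

*Proof.* The claim is trivial if $k>d$ or $\ell>d$, and a negative $k$ or $\ell$ can be replaced by $0$. So assume $0\le k,\ell\le d$. For $0\le m\le d-k$ and $0\le n\le d-\ell$, define the Newton polynomials
$$u_m=\prod_{i=k}^{k+m-1}(a-\theta_i),\qquad u_n^*=\prod_{i=\ell}^{\ell+n-1}(a^*-\theta_i^*),$$
of degrees $m$ and $n$.

Modulo $D_{<k}$, the element $u_m$ is a combination of $e_{k+m},\dots,e_d$ in which $e_{k+m}$ has a nonzero coefficient. Hence the $u_m$ span $D$ modulo $D_{<k}$. Likewise, modulo $D^*_{<\ell}$, the element $u_n^*$ is a combination of $e^*_{\ell+n},\dots,e_d^*$, and the $u_n^*$ span $D^*$.

It therefore suffices to show that each $w=e_r^*u_mu_n^*e_j$ lies in the right-hand side. Since
$$(k+m)+(\ell+n)>(j+n)+(r+m),$$
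at least one of the following holds.

- $k+m>j+n$. Then (2) gives $e_iu_n^*e_j=0$ for all $i\ge k+m$, so $w\in e_r^*D_{<k}D^*e_j$.
- $\ell+n>r+m$. Then (2) gives $e_r^*u_me_i^*=0$ for all $i\ge \ell+n$, so $w\in e_r^*DD^*_{<\ell}\,e_j$. ∎

**Step 1.** *The elements of $e_0^*De_0^*$ commute.*

We show by induction on $j$ that $\dagger$ fixes $Z_j=e_0^*DD^*e_je_0^*$ pointwise. By Lemma 3 with $r=\ell=0$ and $k=j+1$, the space $Z_j$ is spanned by the elements
$$w=e_0^*e_ie_t^*e_je_0^*\qquad(i\le j,\ \ 0\le t\le d).$$
If $i=j$, then $w$ is a palindrome, so $w^\dagger=w$. If $i<j$, then $w^\dagger\in Z_i$, so by induction $w^\dagger=w^{\dagger\dagger}=w$.

Thus $\dagger$ fixes $\sum_jZ_j=e_0^*DD^*De_0^*$ pointwise. In particular,
$$e_0^*xe_0^*ye_0^*=e_0^*ye_0^*xe_0^*\qquad(x,y\in D).$$

**Step 2.** *If $0\le r,s\le d$ and $2\ell>r+s$, then $e_r^*DD^*De_s^*=e_r^*DD^*_{<\ell}De_s^*$.*

Call the right-hand side $W$. For $n\in\mathbb Z$ put
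$$X_n=W+e_r^*D_{<n}D^*De_s^*,\qquad Y_n=W+e_r^*DD^*D_{<n}e_s^* .$$
Lemma 3 applies with $k=n+r-\ell$ to every index $j<n$. This gives $Y_n\subseteq X_{n+r-\ell}$. Interchanging $r$ and $s$ and applying $\dagger$ gives $X_n\subseteq Y_{n+s-\ell}$. Hence
$$Y_n\subseteq Y_{n+r+s-2\ell}\subseteq Y_{n-1}$$
for all $n$. Therefore $e_r^*DD^*De_s^*=Y_{d+1}\subseteq Y_0=W$.

**Step 3.** *The space $e_0^*De_0^*$ generates $C$.*

Since $D$ and $D^*$ contain $1$ and generate $T$, the algebra $C$ is the sum of the spaces
$$e_{t_0}^*De_{t_1}^*D\cdots De_{t_n}^*\qquad(n\ge1,\ \ t_0=t_n=0).\tag{3}$$
We show by induction on $t_0+\dots+t_n$ that (3) lies in $(e_0^*De_0^*)^n$. This is clear if all the $t_h$ are zero. Otherwise, let $h$ be the first position at which $t_h$ is maximal. Then $0<h<n$ and $2t_h>t_{h-1}+t_{h+1}$. By Step 2 with $(r,\ell,s)=(t_{h-1},t_h,t_{h+1})$, the space (3) lies in the sum of the spaces obtained by replacing $t_h$ with a smaller index. The induction hypothesis applies to each of these.

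Steps 1 and 3 together prove Theorem 1. ∎

## 3. Proof of Theorem 2

Given a tridiagonal system, form $T$ from its eigenvalues. Let $e_i$ and $e_i^*$ act on $V$ as the spectral projections onto $V_i$ and $V_i^*$. Then $a,a^*$ act as $A,A^*$. The relations (2) hold because each application of $A$ or $A^*$ moves the relevant index by at most one. Thus $V$ is an irreducible $T$-module, and $V=Tv$ for every nonzero $v\in V$.

**(a)** The commutative algebra $C$ acts on $V_0^*$. Since $\mathbb K$ is algebraically closed, $C$ has a common eigenvector $v\in V_0^*$. Then
$$V_0^*=e_0^*Tv=Cv=\mathbb Kv.$$
Reversing the orderings and interchanging $A$ with $A^*$ gives the same conclusion for the other three spaces.

For the remaining parts, let $\mathbb K$ be arbitrary and suppose $V_0^*=\mathbb Kv$. Define a linear map $\chi:T\to\mathbb K$ by
$$e_0^*xv=\chi(x)v .$$
Then $\chi(x)=\chi(e_0^*xe_0^*)$, and $\chi$ is multiplicative on $C$. Moreover,
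$$xv=0\iff\chi(yx)=0\ \text{ for all }y\in T.\tag{4}$$
The forward implication is clear. Conversely, if $xv\ne0$, then $yxv=v$ for some $y\in T$, and so $\chi(yx)=1$.

**(b)** Isomorphic systems clearly have the same parameter array. For the converse, apply (1) to $v$ and then apply $e_0^*$. This gives
$$\zeta_i=(\theta_0^*-\theta_1^*)\cdots(\theta_0^*-\theta_i^*)\,\chi(\tau_i(a)).$$
The elements $\tau_0(a),\dots,\tau_d(a)$ span $D$. So the parameter array determines both $T$ and the restriction of $\chi$ to $e_0^*De_0^*$. By Theorem 1 it determines $\chi$ on $C$, and hence on $T$. By (4) it determines the left ideal $J=\{x\in T:xv=0\}$, and so the $T$-module $V\cong T/J$. An isomorphism of $T$-modules is an isomorphism of systems.

**(c)** By Theorem 1, $C$ is commutative and is generated by elements fixed by $\dagger$. So $\dagger$ fixes $C$ pointwise, and therefore $\chi(x^\dagger)=\chi(x)$ for all $x\in T$. It follows that $\chi(x^\dagger y)$ is symmetric in $x$ and $y$. By (4), it vanishes for all $x$ exactly when $yv=0$. Hence
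$$\langle xv,yv\rangle=\chi(x^\dagger y)\qquad(x,y\in T)$$
is a well-defined, symmetric, nondegenerate bilinear form on $V$. It has the required invariance because $\dagger$ fixes $a$ and $a^*$.

Let $\beta$ be any bilinear form with this invariance. Since $a,a^*$ generate $T$, we have $\beta(xu,w)=\beta(u,x^\dagger w)$ for all $x\in T$ and $u,w\in V$. Thus
$$\beta(xv,yv)=\beta(xe_0^*v,\,yv)=\beta(v,\,e_0^*x^\dagger yv)=\beta(v,v)\,\langle xv,yv\rangle ,$$
which proves uniqueness.

**(d)** Taking adjoints with respect to the form in (c) is an anti-automorphism of $\operatorname{End}(V)$ that fixes $A$ and $A^*$. Its square is the identity because the form is symmetric.

For $x,y\in T$, the element $xe_0^*y^\dagger$ acts on $V$ as $w\mapsto\langle yv,w\rangle\,xv$. These maps span $\operatorname{End}(V)$, because $V=Tv$ and the form is nondegenerate. So $A$ and $A^*$ generate $\operatorname{End}(V)$, and at most one anti-automorphism fixes both. ∎
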